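\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Lat}{\mathbb{L}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\DeclareMathOperator*{\osc}{osc}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\numberwithin{equation}{section}

\title{Sharp Speed of Fisher-KPP Fronts in Strong Cellular Flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The minimal speed of Fisher-KPP fronts in a planar cellular flow of large amplitude $A$ is known to be of order $A^{1/4}$. We prove that the speed divided by $A^{1/4}$ converges, and we identify the limit for every periodic cellular flow with nondegenerate critical points. The formula holds uniformly for reaction rates $r=o(A/\log A)$, and this range is optimal. For $A/\log A\ll r\leq A$ we obtain a second sharp law, of order $A/\log A$. The invaded region is asymptotically an ellipse in the first regime and a polygon in the second. The main step is to eliminate the cells in favor of the separatrices, as one eliminates the roads in favor of the cities in a city-road model.
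\end{abstract}

\section{Introduction}

Flames, autocatalytic reactions and plankton blooms all advance faster in a stirred fluid than in a fluid at rest. The gain depends on the geometry of the flow. Open streamlines carry the reactant over long distances, whereas closed eddies trap it, so that it passes from one eddy to the next only by diffusing through a thin layer. Periodic arrays of eddies, called cellular flows, are the standard model of the second situation.

We consider
\begin{equation}\label{rd}
\partial_t\theta+A\,u\cdot\nabla\theta=\Delta\theta+f(\theta),\qquad t>0,\ x\in\R^2,
\end{equation}
where $A$ is large and $u=(-\partial_2\psi,\partial_1\psi)$. The nonlinearity $f\in C^2([0,1])$ satisfies $f(0)=f(1)=0$, $f'(1)<0$ and $0<f(s)\leq rs$ on $(0,1)$, where $r:=f'(0)$. The stream function $\psi$ is smooth and periodic with respect to a square lattice $\Lat$. Throughout, we assume the following.
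\begin{itemize}
\item[(H)] The critical points of $\psi$ are nondegenerate, and $\{\psi=0\}$ has a connected component $\Gamma$ such that all components of $\R^2\setminus\Gamma$ are bounded.
\end{itemize}
These components are the \emph{cells}. The basic example is $\psi=\sin x_1\sin x_2$, but no symmetry is required and a cell may contain several eddies. We write $\T=\R^2/\Lat$, $\av{\cdot}$ for the mean over $\T$, and
\[
L:=\Delta-A\,u\cdot\nabla .
\]

For $p\in\R^2$ there is a unique number $k_A(p)$ for which the problem
\begin{equation}\label{eig}
L\Psi=k_A(p)\Psi,\qquad \Psi>0,\qquad \ee^{p\cdot x}\Psi\ \text{periodic},
\end{equation}
has a solution. The function $k_A$ is convex and $k_A(0)=0$. Equation \eqref{rd} has pulsating fronts in a unit direction $e$ exactly for the speeds $c\geq c_*$, where \cite{BH,BHN,W}
\begin{equation}\label{cstar}
c_*=c_*(A,r,e)=\min_{\lambda>0}\frac{k_A(\lambda e)+r}{\lambda}.
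\end{equation}
Solutions with compactly supported data invade the region $tW_A$, where $W_A=\{x: x\cdot e\leq c_*(A,r,e)\text{ for all }e\}$ \cite{GF,W}. The effective diffusivity is the quadratic form
\[
D_A(p):=\av{|\nabla\phi_p|^2},\qquad\text{where } L\phi_p=0\text{ and }\phi_p-p\cdot x\text{ is periodic}.
\]
It has order $\sqrt A$ \cite{FP,NPR}, and Koralov \cite{K} proved that under (H) the limit
\begin{equation}\label{kor}
D_\infty(p):=\lim_{A\to\infty}A^{-1/2}D_A(p)
\end{equation}
exists.

Audoly, Berestycki and Pomeau \cite{ABP} predicted that $c_*$ grows like $A^{1/4}$. Kiselev and Ryzhik \cite{KR} proved a lower bound of order $A^{1/5}$. Novikov and Ryzhik \cite{NR} then showed that $c_*/A^{1/4}$ stays between two positive constants. Ryzhik and Zlato\v s \cite{RZ} proved that $c_*/\sqrt{D_A(e)}$ stays between two constants depending only on $f$, for all periodic mean-zero incompressible flows in the plane; see also \cite{Z11}. The limit of $c_*/A$ is known \cite{Z10}, but it vanishes for cellular flows. For $\psi=\sin x_1\sin x_2$, Tzella and Vanneste \cite{TV}, building on Haynes and Vanneste \cite{HV}, obtained the speed by formal matched asymptotics in several ranges of $r$. To our knowledge these predictions have not been proved, and even the existence of $\lim c_*/A^{1/4}$ has remained open. The limit theorems of \cite{HKP,HIKNP} describe the associated diffusion as a time-changed Brownian motion. They concern convergence in law, whereas \eqref{cstar} depends on exponential moments over infinite times.

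Our starting point is the treatment by Faye, Roquejoffre and Zhao \cite{FRZ} of a chain of cities joined by diffusive roads. They fix the growth rate of an exponential solution and solve the equation on the roads in terms of the values in the cities. What remains is a scalar relation with the spatial decay rate on one side and the growth rate on the other, and the speed is a minimum over the growth rate. We do the same with $\Gamma$ in place of the cities and the cells in place of the roads. The analogy is natural, since fast rotation collapses each cell onto a metric graph whose points are streamlines \cite{FW}. The difficulty is that $\Gamma$ is not a point, and that it carries a boundary layer which is not explicit. We show that the layer enters only through $D_A$, so that it never has to be computed. The results are as follows.

\paragraph{Response of the cells.} Let $\mathcal W$ be the set of $w\in H^1(\T)$ such that $u\cdot\nabla w=0$ and $w-1\in H^1_0(\Omega)$ for every cell $\Omega$. For $\Lambda>0$ we set
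\begin{equation}\label{N}
N(\Lambda):=\min_{w\in\mathcal W}\av{|\nabla w|^2+\Lambda w^2}.
\end{equation}
This function does not depend on $A$. We prove in Section~\ref{sec2} that it is asymptotically the flux drawn from $\Gamma$ by the cells at growth rate $\Lambda$.

\paragraph{Dispersion relation.} Theorem~\ref{thm1} in Section~\ref{sec3} states that
\[
D_A(p)\sim N(k_A(p))\qquad\text{as long as } k_A(p)=o(A/\log A).
\]
For $\psi=\sin x_1\sin x_2$ this is the relation derived formally in \cite{HV}.

\paragraph{Asymptotic spreading speed.} Our main result is Theorem~\ref{thm2} in Section~\ref{sec4}. It gives, uniformly for $r=o(A/\log A)$,
\begin{equation}\label{kappa}
c_*\sim\kappa(r)\sqrt{D_A(e)},\qquad \kappa(r):=\min_{\Lambda>0}\frac{\Lambda+r}{\sqrt{N(\Lambda)}}.
\end{equation}
In particular $c_*/A^{1/4}\to\kappa(r)\sqrt{D_\infty(e)}$ for fixed $r$. For large $r$ the speed is proportional to $A^{1/4}r^{3/4}(\log r)^{-1/4}$, with an explicit constant.

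\paragraph{Fast reaction limit.} For $A/\log A\ll r\leq A$, Theorem~\ref{thm3} in Section~\ref{sec5} gives $c_*\sim V(e)A/\log A$, where $V(e)$ is a maximum over finitely many cycles of separatrices. It also shows that the range in \eqref{kappa} cannot be enlarged. The scale $A/\log A$ appears in \cite{ACVV} and was established for inviscid Hamilton-Jacobi models in \cite{XY}. For \eqref{rd} and the basic example, the law was predicted in \cite{TV}.

\section{The response of the cells}\label{sec2}

In this section we describe the flow near $\Gamma$ and solve the equation in the cells with constant data on $\Gamma$. Unless indicated otherwise, $c$ and $C$ denote positive constants that depend only on $\psi$.

\subsection{Geometry}

The set $\Gamma$ is unbounded, so no translate of it fits in a cell, and it is therefore $\Lat$-invariant. It is a connected planar graph. Its vertices are saddles of $\psi$, each with four arms, and its edges are trajectories of $u$. There are finitely many saddles, edges and cells modulo $\Lat$. We choose one cell in each class and call their union $P$. Up to a null set, $P$ is a fundamental domain.

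Fix a small $h_0\in(0,1/2)$ and let $U$ be the component of $\{|\psi|<h_0\}$ containing $\Gamma$. The only critical points in $\overline U$ are the saddles on $\Gamma$. Put
\[
\rho=|\psi|\ \text{in }U,\qquad \rho=h_0\ \text{elsewhere},\qquad U_h=\{\rho<h\}.
\]
Then $\rho$ is periodic and Lipschitz, and $u\cdot\nabla\rho=0$. For each cell $\Omega$ and $0<h<h_0$, the set $\gamma_\Omega(h)=\Omega\cap\{\rho=h\}$ is a closed streamline. If $\dd t$ denotes travel time along $u$, the coarea formula reads
\begin{equation}\label{coarea}
\int_{\Omega\cap U}F\,\dd x=\int_0^{h_0}\oint_{\gamma_\Omega(h)}F\,\dd t\,\dd h .
\end{equation}

By the Morse lemma, each saddle $z\in\Gamma$ has a chart $\{|\xi|,|\eta|\leq\xi_0\}\subset U$ in which
\begin{equation}\label{chart}
\psi=\xi\eta,\qquad u\cdot\nabla\xi=-\sigma\xi,\qquad u\cdot\nabla\eta=\sigma\eta .
\end{equation}
Here $\sigma$ is a smooth positive function, $\sigma_z:=\sigma(z)=\sqrt{-\det D^2\psi(z)}$, and $|\nabla\psi|^2$ is comparable to $\xi^2+\eta^2$. We take the charts disjoint and $\Lat$-periodic. Define
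\[
T_\Omega(h)=\oint_{\gamma_\Omega(h)}\dd t,\quad a_\Omega(h)=\oint_{\gamma_\Omega(h)}|\nabla\psi|^2\dd t,\quad a_\Omega=\int_{\partial\Omega}|\nabla\psi|\,\dd l,\quad b_\Omega=\sum_z\frac1{\sigma_z},
\]
where the sum runs over the corners of $\Omega$, counted with multiplicity. The next lemma is proved in the Appendix.

\begin{lemma}\label{travel}
As $h\to0$, $T_\Omega(h)=b_\Omega\log(1/h)+O(1)$ and $a_\Omega(h)\to a_\Omega$. Moreover, there is a locally Lipschitz function $S$ on $\Omega\cap U$ such that
\[
u\cdot\nabla S=1-\frac{T_\Omega(\rho)}{a_\Omega(\rho)}|\nabla\psi|^2,\qquad |S|\leq T_\Omega(\rho),\qquad |\nabla S|\leq C\,T_\Omega(\rho)\frac{|\nabla\psi|}{\rho}.
\]
\end{lemma}

\subsection{The flux drawn by the cells}

For $\Lambda>0$, let $g$ be the periodic function with $Lg=\Lambda g$ and $g-1\in H^1_0(\Omega)$ in every cell. The maximum principle gives $0\leq g\leq1$. We set
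\[
N_A(\Lambda):=\Lambda\av g,\qquad \nu:=\frac1{|\T|}\sum_{\Omega\subset P}\sqrt{\frac{a_\Omega b_\Omega}{2}}.
\]
By \eqref{N}, $N$ is positive, increasing and concave, $N(\Lambda)\leq\Lambda$, and $N(\Lambda)/\Lambda$ is nonincreasing.

\begin{proposition}\label{response}
We have $N(\Lambda)\sim\Lambda$ as $\Lambda\to0$ and $N(\Lambda)\sim\nu\sqrt{\Lambda\log\Lambda}$ as $\Lambda\to\infty$. Along any sequence with $A\to\infty$ and $0<\Lambda=o(A/\log A)$, we have $N_A(\Lambda)/N(\Lambda)\to1$.
\end{proposition}

\begin{proof}
Let $Q(v,w)=\av{\nabla v\cdot\nabla w+\Lambda vw}$. For periodic $\varphi$ belonging to $H_0^1$ of every cell,
\begin{equation}\label{weak}
Q(g,\varphi)+A\av{\varphi\,u\cdot\nabla g}=0 .
\end{equation}
The second term vanishes for $\varphi=g-1$, and for $\varphi=w-1$ with $w\in\mathcal W$. Hence
\begin{equation}\label{Qid}
N_A=Q(g,g)=Q(g,w)\qquad\text{for all }w\in\mathcal W,
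\end{equation}
and the Cauchy-Schwarz inequality gives $N_A\leq N$. For the converse we may assume that $\Lambda$ has a limit in $[0,\infty]$.

\paragraph{Step 1: bounded growth rates.} If $\Lambda\to0$, then $\av{|\nabla g|^2}\leq\Lambda$, so $g\to1$ in $L^2$ by Poincar\'e's inequality. Thus $N_A\sim N\sim\Lambda$. If $\Lambda\to\Lambda_0\in(0,\infty)$, we argue as in \cite{BHN2}. A subsequence of $g$ converges weakly in $H^1$. Dividing \eqref{weak} by $A$ shows that the limit belongs to $\mathcal W$. Lower semicontinuity gives $\liminf N_A\geq N(\Lambda_0)$.

\paragraph{Step 2: large growth rates, upper bound.} Let $\Lambda\to\infty$. In a cell $\Omega$, set
\[
\delta=\delta_\Omega=\Big(\frac{2a_\Omega}{b_\Omega\Lambda\log\Lambda}\Big)^{1/2},\qquad w=\chi(\rho)\,\ee^{-\rho/\delta},
\]
where $\chi$ is a fixed smooth cutoff, equal to $1$ on $[0,h_0/2]$ and to $0$ near $h_0$. By Lemma~\ref{travel},
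\begin{equation}\label{Tdelta}
\Lambda\delta^2T_\Omega(\delta y)\to a_\Omega\ \text{locally uniformly in }y>0,\qquad \Lambda\delta^2T_\Omega(\delta y)\leq C(1+|\log y|).
\end{equation}
Formula \eqref{coarea} and dominated convergence give
\[
N\leq Q(w,w)\sim\frac1{|\T|}\sum_{\Omega\subset P}\frac{a_\Omega}{\delta_\Omega}=\nu\sqrt{\Lambda\log\Lambda}.
\]

\paragraph{Step 3: large growth rates, lower bound.} We have $g-1\in H_0^1(\Omega)$ and $\int_\Omega\Delta w=a_\Omega/\delta$. Integrating by parts in \eqref{Qid}, we find
\[
|\T|\,N_A=\sum_{\Omega\subset P}\Big(\frac{a_\Omega}{\delta_\Omega}+\int_\Omega g\,(\Lambda w-\Delta w)\Big).
\]
We claim that each integral is $o(1/\delta)$. Since $0\leq g\leq1$, we may modify $\Lambda w-\Delta w$ by terms that are small in $L^1(\Omega)$.

The terms containing $\Delta\rho$ or derivatives of $\chi$ have norm $O(\log\Lambda)$. There remains $\chi(\rho)\ee^{-\rho/\delta}(\Lambda-\delta^{-2}|\nabla\psi|^2)$. Given $\varepsilon>0$, choose $E\in C_c^\infty(0,\infty)$ with $0\leq E(y)\leq\ee^{-y}$ and $\int_0^\infty(\ee^{-y}-E)\,\dd y\leq\varepsilon$. By \eqref{Tdelta}, replacing $\chi(\rho)\ee^{-\rho/\delta}$ by $E(\rho/\delta)$ costs at most $(C\varepsilon+o(1))/\delta$. Replacing next $\delta^{-2}$ by $\Lambda T_\Omega(\rho)/a_\Omega(\rho)$ costs $o(1/\delta)$. The resulting function is $u\cdot\nabla Z$, where
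\[
Z=\Lambda E(\rho/\delta)S
\]
has compact support in $\Omega$. Lemma~\ref{travel} and \eqref{coarea} give
\[
\int_\Omega|\nabla Z|^2+\Lambda Z^2\leq C_\varepsilon\frac{(\Lambda\log\Lambda)^2}{\delta}.
\]
We now use \eqref{weak} and $Q(g,g)\leq C/\delta$ to obtain
\[
\Big|\int_\Omega g\,u\cdot\nabla Z\Big|=\frac1A\Big|\int_\Omega\nabla g\cdot\nabla Z+\Lambda gZ\Big|\leq C_\varepsilon\frac{\Lambda\log\Lambda}{A}\cdot\frac1\delta=o(1/\delta).
\]
As $\varepsilon$ is arbitrary, the claim follows. Hence $N_A\sim N\sim\nu\sqrt{\Lambda\log\Lambda}$. The choice $A=\Lambda^2$ gives the statement about $N$ alone.
\end{proof}

\section{Exponential solutions and dispersion relation}\label{sec3}

We now study the solutions of \eqref{eig}. With $\Lambda=k_A(p)$, we have
\begin{equation}\label{log}
L\log\Psi+|\nabla\log\Psi|^2=\Lambda .
\end{equation}
Taking the mean gives $\Lambda=\av{|\nabla\log\Psi|^2}\geq|p|^2$. By convexity, $\lambda\mapsto k_A(\lambda e)$ is thus an increasing bijection of $[0,\infty)$.

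\begin{theorem}\label{thm1}
Assume {\rm(H)}. Along any sequence with $A\to\infty$, $p\neq0$ and $k_A(p)=o(A/\log A)$,
\[
\frac{D_A(p)}{N(k_A(p))}\longrightarrow1 .
\]
\end{theorem}

\subsection{Oscillation along the separatrices}

Let $\ell:=A^{-1/2}$, which is the classical width of the boundary layer \cite{FP,NPR}. Let $\B_R$ be the disc of radius $R$ centered at the origin. We fix $R$ so that $\B_R$ contains $\overline P$, a saddle $z_0\in\Gamma\cap\overline P$, and the translates of $z_0$ by the two generators of $\Lat$.

\begin{lemma}\label{osc}
There are $R'>R$ and $C>0$ with the following property. Let $K\geq1$, $A\geq A_0(K)$ and $\Lambda\geq0$, and let $v$ be a smooth solution of $Lv=\Lambda v$ in $\R^2$. Then
\[
\osc_{\Gamma\cap\B_R}v\leq C(K\ell\,\mathcal E)^{1/2}+C\Big(\frac1{K^2}+\frac{\Lambda\log A}{A}\Big)M,
\]
where $M=\sup_{\B_{R'}}|v|$ and $\mathcal E=\int_{\B_{R'}\cap U_{K\ell}}|\nabla v|^2$.
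\end{lemma}

\begin{proof}
Take a finite connected subgraph of $\Gamma$ containing $\Gamma\cap\B_R$. Choose $R'$ so that $\B_{R'}$ contains a neighborhood of this subgraph and the charts of its saddles. Only this part of $\Gamma$ is used below.

\paragraph{Step 1: gates.} On each arm of each saddle we place a transversal segment, called a gate. On the arm $\{\xi>0\}$ it has the form $\{\xi=s,\ |\psi|\leq K\ell\}$ with $s\in[\xi_0/2,\xi_0]$, and similarly on the other arms. By Fubini's theorem we can choose each gate $G$ so that $\int_G|\nabla v|^2\dd l\leq C\mathcal E$. Its length is at most $CK\ell$, so
\begin{equation}\label{gate}
\osc_Gv\leq C(K\ell\,\mathcal E)^{1/2}.
\end{equation}
For large $A$, the gates cut $U_{K\ell}$ into a \emph{crossing} around each saddle and a \emph{strip} along each edge. Each of these pieces is bounded by gates and by arcs of $\{\rho=K\ell\}$.

\paragraph{Step 2: comparison of the gates.} Let $G$ and $G'$ be gates met consecutively by the streamlines $\gamma_\Omega(h)$, $0<h<\ell$, and let $\Sigma$ be the region swept between them. Fix $\omega\in C_c^\infty(0,1)$ with $\omega\geq0$ and $\int\omega=1$. We integrate $Lv=\Lambda v$ against $\omega(\rho/\ell)$ over $\Sigma$. By \eqref{coarea},
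\[
A\int_\Sigma\omega(\rho/\ell)\,u\cdot\nabla v=A\ell\,(\bar v_{G'}-\bar v_G),
\]
where $\bar v_G$ and $\bar v_{G'}$ are weighted averages of $v$ on the two gates. Also $\int_\Sigma|\nabla(\omega(\rho/\ell))|^2\leq C/\ell$ and $|\Sigma|\leq C\ell\log A$. An integration by parts, whose boundary terms lie on the gates, yields
\[
\Big|\int_\Sigma\omega(\rho/\ell)(\Delta v-\Lambda v)\Big|\leq C(\mathcal E/\ell)^{1/2}+C(\ell\mathcal E)^{1/2}+C\Lambda M\ell\log A .
\]
We divide by $A\ell=1/\ell$. Any two gates are linked by a chain of consecutive gates of bounded length. Together with \eqref{gate}, this provides a number $m$ with $|m|\leq M$ such that
\begin{equation}\label{allgates}
|v-m|\leq\varpi:=C(K\ell\,\mathcal E)^{1/2}+C\frac{\Lambda\log A}{A}M\qquad\text{on all gates}.
\end{equation}

\paragraph{Step 3: barriers.} On each piece we construct smooth functions $B_1$ and $B_2$ with
\begin{equation}\label{B12}
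0\leq B_1\leq C,\quad L(A\psi^2+B_1)\leq CK\sqrt A,\qquad 0\leq B_2\leq\log A,\quad LB_2\leq-cA .
\end{equation}
Note that $L(A\psi^2)\leq2A|\nabla\psi|^2+CK\sqrt A$ in $U_{K\ell}$.

In a strip, a flow box independent of $A$ provides a bounded smooth function $t\geq0$ with $u\cdot\nabla t=1$. Then $Lt\leq-A/2$ for large $A$. We take $B_2=t$ and $B_1=C_1t$ with $C_1$ large.

In a crossing, we take $B_1=C_1(\xi_0^2+\eta^2-\xi^2)$. By \eqref{chart}, $u\cdot\nabla B_1=2C_1\sigma(\xi^2+\eta^2)\geq2|\nabla\psi|^2$ for $C_1$ large, which gives the first half of \eqref{B12}. Next, let $F(y)=-\log(1+y^2)$, $y=\sqrt{\varepsilon A}\,\xi$ and $B_2=\log A+F(y)$. Then
\[
LB_2=A\big(\varepsilon|\nabla\xi|^2F''(y)+\sigma yF'(y)\big)+O(\sqrt A).
\]
For $y^2\leq1/2$ we have $F''\leq-4/9$ and $yF'\leq0$. For $y^2\geq1/2$ we have $F''\leq1/4$ and $yF'\leq-2/3$. The second half of \eqref{B12} follows by fixing $\varepsilon$ small.

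Now put
\[
B=\frac{A\psi^2+B_1}{K^2}+C_2\frac{\Lambda+\sqrt A}{A}B_2 .
\]
For $C_2$ large, $LB\leq-\Lambda$. Moreover $B\geq0$, and $B\geq1$ where $\rho=K\ell$. Since $|Lv|\leq\Lambda M$, the maximum principle and \eqref{allgates} give $|v-m|\leq\varpi+2MB$ on the piece. On $\Gamma$ we have $B\leq C(K^{-2}+\Lambda\log A/A)$ once $A\geq A_0(K)$, and the lemma follows.
\end{proof}

\begin{corollary}\label{oscphi}
For large $A$ and all $p$, we have $|p|+\osc_P\phi_p\leq C(\ell D_A(p))^{1/2}$. In particular $D_A(p)\geq c\sqrt A\,|p|^2$.
\end{corollary}

\begin{proof}
Let $O$ be the oscillation of $\phi_p$ on $\Gamma\cap\B_R$. Our choice of $R$ gives $|p|\leq CO$, and the maximum principle in the cells gives $\osc_P\phi_p\leq O$. As $\phi_p-p\cdot x$ is periodic, $|\phi_p-\phi_p(z_0)|\leq CO$ in $\B_{R'}$. Lemma~\ref{osc} with $\Lambda=0$ yields $O\leq C(K\ell D_A(p))^{1/2}+CK^{-2}O$. It remains to fix $K$ large.
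\end{proof}

\subsection{Elimination of the cells}

\begin{proof}[Proof of Theorem~\ref{thm1}]
Let $\Lambda=k_A(p)$, and normalize the solution of \eqref{eig} by $\max_{\Gamma\cap\overline P}\Psi=1$.

\paragraph{Step 1: $\Psi$ is almost constant on $\Gamma\cap\B_R$.} Suppose first that $|p|\leq1$. Since $L\Psi\geq0$, we have $\Psi\leq1$ in $P$, and hence $\Psi\leq C$ in $\B_{R'}$. Fix $K\geq1$, put $\delta=K^3\ell$, and let $j=\min(1,(2-\rho/\delta)_+)$. We multiply \eqref{log} by $j^2$ and take the mean. The drift term vanishes by \eqref{coarea}, because the streamlines $\gamma_\Omega(h)$ are closed. Young's inequality gives
\[
\av{j^2|\nabla\log\Psi|^2}\leq4\av{|\nabla j|^2}+2\Lambda\av{j^2}\leq C\Big(\frac1\delta+\Lambda\delta\log A\Big).
\]
For $v=\Psi$ in Lemma~\ref{osc} we therefore have $K\ell\mathcal E\leq CK^{-2}+CK^4\Lambda\log A/A$. It follows that $\limsup\osc_{\Gamma\cap\B_R}\Psi\leq C/K$. As $K$ is arbitrary,
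\begin{equation}\label{flat}
\Psi\to1\quad\text{uniformly on }\Gamma\cap\B_R .
\end{equation}
In particular $p\to0$, by the choice of $R$. If we had $|p|>1$ along a subsequence, then $k_A(p/|p|)\leq\Lambda$, and the same argument would give $p/|p|\to0$. So $|p|\leq1$ eventually, and \eqref{flat} holds in all cases.

\paragraph{Step 2: an exact identity.} Let $\mathcal B_\Omega(v,w)=\int_\Omega\nabla v\cdot\nabla w+A\,w\,u\cdot\nabla v$. This form is coercive on $H^1_0(\Omega)$. Define $H$ in each cell by
\[
H-\Psi\in H_0^1(\Omega),\qquad \mathcal B_\Omega(H,\varphi)=0\ \text{ for all }\varphi\in H_0^1(\Omega).
\]
Then $H\in H^1_{\rm loc}(\R^2)$, the function $\ee^{p\cdot x}H$ is periodic, and in each cell $H$ lies between the extreme values of $\Psi$ on the boundary. Similarly, for $v\in H^1_{\rm loc}(\R^2)$ define $v^*$ by
\[
v^*-v\in H_0^1(\Omega),\qquad \mathcal B_\Omega(\varphi,v^*)=0\ \text{ for all }\varphi\in H_0^1(\Omega).
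\]
In each cell the map $v\mapsto v^*$ is linear, fixes constants and preserves order, by the weak maximum principle.

Suppose that $\Psi v$ is periodic. Then so is the vector field $v^*\nabla\Psi$, and we may integrate by parts on $\T$ to get
\[
\sum_{\Omega\subset P}\mathcal B_\Omega(H,v)=\sum_{\Omega\subset P}\mathcal B_\Omega(H,v^*)=\sum_{\Omega\subset P}\mathcal B_\Omega(\Psi,v^*)=-\Lambda\int_P\Psi v^* .
\]
Take $v=\varphi/H$ with $\varphi\in H^1(\T)\cap L^\infty(\T)$, and set $w=\log H$. We obtain
\begin{equation}\label{key}
\av{\nabla w\cdot\nabla\varphi+A\varphi\,u\cdot\nabla w}=\av{\varphi|\nabla w|^2}-\Lambda\av{\Psi\,(\varphi/H)^*}.
\end{equation}
Since $w+p\cdot x$ is periodic and $\av u=0$, the choice $\varphi=1$ gives
\begin{equation}\label{E}
E:=\av{|\nabla w|^2}=\Lambda\av{\Psi\,(1/H)^*}.
\end{equation}
Next, let $\zeta=w+\phi_p$, which is periodic. The left side of \eqref{key} vanishes when $w$ is replaced by $\phi_p$. Taking $\varphi=\zeta$ and using $\av{\zeta\,u\cdot\nabla\zeta}=0$, we find
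\begin{equation}\label{zeta}
\av{|\nabla\zeta|^2}=\av{\zeta|\nabla w|^2}-\Lambda\av{\Psi\,(\zeta/H)^*}\leq E\,\osc_P\zeta .
\end{equation}
The inequality uses $(\zeta/H)^*\geq(\inf\zeta)(1/H)^*$ and \eqref{E}.

\paragraph{Step 3: conclusion.} By \eqref{flat} and the maximum principle, uniformly in $P$,
\[
H=1+o(1),\qquad (1/H)^*=1+o(1),\qquad \Psi=(1+o(1))\,g .
\]
Hence \eqref{E} and Proposition~\ref{response} give $E\sim N_A(\Lambda)\sim N(\Lambda)$. They also give $\ell E\to0$, because $\Lambda=o(A/\log A)$.

Put $Y=(\av{|\nabla\zeta|^2}/E)^{1/2}$. The triangle inequality yields
\[
\big|\sqrt{D_A(p)/E}-1\big|\leq Y .
\]
By \eqref{zeta} and Corollary~\ref{oscphi},
\[
Y^2\leq\osc_Pw+\osc_P\phi_p\leq o(1)+C(\ell E)^{1/2}(1+Y).
\]
Thus $Y\to0$, and $D_A(p)\sim E\sim N(\Lambda)$.
\end{proof}

\section{Asymptotic spreading speed}\label{sec4}

We pass from the dispersion relation to the speed. As in \cite{FRZ}, the minimization is carried out over the growth rate. Recall that $\kappa$ is defined in \eqref{kappa}.

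\begin{theorem}\label{thm2}
Assume {\rm(H)}. Along any sequence with $A\to\infty$, $|e|=1$ and $0<r=o(A/\log A)$,
\[
\frac{c_*(A,r,e)}{\kappa(r)\sqrt{D_A(e)}}\longrightarrow1 .
\]
Moreover, $\kappa(r)\sim2\sqrt r$ as $r\to0$, and
\[
\kappa(r)\sim\frac{4}{3^{3/4}\sqrt\nu}\,\frac{r^{3/4}}{(\log r)^{1/4}}\qquad\text{as }r\to\infty .
\]
\end{theorem}

\begin{proof}
Define $\lambda(\Lambda)>0$ by $k_A(\lambda(\Lambda)e)=\Lambda$, and set
\[
F_A(\Lambda)=\frac{\Lambda+r}{\lambda(\Lambda)},\qquad F(\Lambda)=\frac{\Lambda+r}{\sqrt{N(\Lambda)}} .
\]
Then $c_*=\min F_A$ and $\kappa(r)=\min F$. Since Theorem~\ref{thm1} holds along every admissible sequence,
\begin{equation}\label{unif}
F_A=(1+o(1))\sqrt{D_A(e)}\,F\qquad\text{uniformly on }(0,4r].
\end{equation}
For $y\geq4$ we have $N(yr)\leq yN(r)$, so
\[
F(yr)\geq\frac{y+1}{2\sqrt y}F(r)\geq\frac54F(r).
\]
Thus $F$ attains its minimum in $(0,4r]$, and $F_A(4r)>F_A(r)$ for large $A$ by \eqref{unif}. By convexity of $k_A$, the sublevel sets of $F_A$ are intervals. Hence $F_A\geq F_A(4r)$ on $[4r,\infty)$, and $F_A$ also attains its minimum in $(0,4r]$. The first claim now follows from \eqref{unif}.

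As $r\to0$, we have $N(\Lambda)\sim\Lambda$ uniformly on $(0,4r]$, which gives $\kappa(r)\sim2\sqrt r$. As $r\to\infty$, Proposition~\ref{response} gives
\[
F(yr)\sim\nu^{-1/2}r^{3/4}(\log r)^{-1/4}\,(1+y)y^{-1/4}
\]
locally uniformly in $y>0$. The values $y\leq\varepsilon$ play no role for small $\varepsilon$, since there $F(yr)\geq r/\sqrt{N(\varepsilon r)}$. The minimum of $(1+y)y^{-1/4}$ is $4\cdot3^{-3/4}$, attained at $y=1/3$.
\end{proof}

We combine this with \eqref{kor}. The form $D_\infty$ is positive definite by Corollary~\ref{oscphi}.

\begin{corollary}
For every fixed $r>0$, uniformly in $e$,
\[
\lim_{A\to\infty}\frac{c_*(A,r,e)}{A^{1/4}}=\kappa(r)\sqrt{D_\infty(e)} .
\]
For $r=o(A/\log A)$, the set $W_A/(\kappa(r)A^{1/4})$ converges in Hausdorff distance to the ellipse $\{x:x\cdot e\leq\sqrt{D_\infty(e)}\text{ for all }e\}$.
\end{corollary}

For $\psi=\sin x_1\sin x_2$, the elements of $\mathcal W$ are functions of $h=|\psi|\in[0,1]$ in each cell, so each cell is a single road. Let $a(h)$ and $T(h)$ be defined as in Section~\ref{sec2}, now for all $h\in(0,1)$. Then $N(\Lambda)=-8w'(0)/\pi^2$, where $w$ is the bounded solution of
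\[
(aw')'=\Lambda Tw\quad\text{in }(0,1),\qquad w(0)=1 .
\]
Here $a_\Omega=8$, $b_\Omega=4$ and $\nu=4/\pi^2$. By symmetry $D_\infty(p)=d_\infty|p|^2$, and Soward \cite{S} computed $d_\infty\approx1.07$. For $1\ll r\ll A/\log A$ we obtain
\[
c_*\sim\frac{2\pi\sqrt{d_\infty}}{3^{3/4}}\,\frac{A^{1/4}r^{3/4}}{(\log r)^{1/4}} .
\]

\section{Fast reaction limit}\label{sec5}

For larger $r$, the front is limited by the time needed to pass the saddles. Orient the edges of $\Gamma$ by $u$. To a directed cycle $\mathcal C$ of the finite graph $\Gamma/\Lat$ we associate the displacement $d_{\mathcal C}\in\Lat$ of its lift, and the number $t_{\mathcal C}=\sum_z1/(2\sigma_z)$, summed over the saddles that it visits. Set
\[
V(e):=\max_{\mathcal C}\frac{e\cdot d_{\mathcal C}}{t_{\mathcal C}} .
\]
Every cycle splits into simple ones, so the maximum is attained among the finitely many simple cycles. Every edge lies on the boundary of a cell, which is a directed circuit. Hence any two saddles of $\Gamma$ are joined by a directed path, and $V(e)\geq c>0$.

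\begin{theorem}\label{thm3}
Assume {\rm(H)}. Along any sequence with $A\to\infty$, $|e|=1$, $r\leq A$ and $r\log A/A\to\infty$,
\[
c_*(A,r,e)\sim V(e)\frac{A}{\log A}.
\]
The upper bound $c_*\leq(V(e)+o(1))A/\log A$ holds for all $r\leq A$.
\end{theorem}

In this regime, $W_A\log A/A$ therefore converges to the convex hull of the vectors $d_{\mathcal C}/t_{\mathcal C}$, which is a polygon. For $\psi=\sin x_1\sin x_2$, a directed path alternates horizontal and vertical steps of length $\pi$ with arbitrary signs. So $V(e)=\pi(|e_1|+|e_2|)$, and the polygon is $[-\pi,\pi]^2$.

The theorem also shows that $o(A/\log A)$ cannot be replaced by $O(A/\log A)$ in Theorem~\ref{thm2}. Indeed, for $r=KA/\log A$ and large $A$, the quantity $\kappa(r)\sqrt{D_A(e)}$ is at least $cK^{3/4}A/\log A$, while $c_*\leq CA/\log A$.

\subsection{Upper estimate}

Write $V=V(e)$, and give an edge $z\to z'$ the weight $e\cdot(z'-z)-V/(2\sigma_z)$. All cycles of $\Gamma/\Lat$ have nonpositive weight. So the largest weight $\pi(z)$ of a directed path ending at $z$, the empty path included, is bounded and periodic. The numbers $\Phi_z=e\cdot z-\pi(z)$ satisfy
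\begin{equation}\label{pot}
\Phi_{z'}-\Phi_z\leq\frac V{2\sigma_z}\qquad\text{for every edge }z\to z'.
\end{equation}

Fix $\varepsilon\in(0,1/8)$ and let $\delta=A^{-1/2+\varepsilon}$. Choose a smooth nondecreasing function $\beta$ on $\R$ with $\beta(y)=0$ for $y\leq\delta^{1-\varepsilon}$, $\beta(y)=1$ for $y\geq\delta^\varepsilon$, and
\[
y\beta'(y)\leq\frac{1+C\varepsilon}{\log(1/\delta)},\qquad |\beta''|\leq\frac{C_\varepsilon}{\delta^2}.
\]
A suitable function of $\log y/\log\delta$ has these properties.

We define a smooth function $\Phi^0$ on $U_\delta$. Along an edge $z\to z'$ and outside the charts, it equals $\Phi_{z'}$. In the chart of $z$, whose outgoing arms $\{\pm\eta>0\}$ lead to saddles $z_\pm$, it equals
\[
\Phi_z+(\Phi_{z_+}-\Phi_z)\beta(\eta)+(\Phi_{z_-}-\Phi_z)\beta(-\eta).
\]
The two definitions match for large $A$. Where $\nabla\Phi^0\neq0$ in $U_\delta$, we have $|\xi|,|\eta|\leq\delta^\varepsilon$, and so $\sigma=\sigma_z+o(1)$. By \eqref{chart} and \eqref{pot}, $u\cdot\nabla\Phi^0\leq(1+C\varepsilon)V/\log A$ for large $A$.

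Choose a point $x_\Omega$ in each cell, compatibly with translations, and a smooth $\chi:\R\to[0,1]$ equal to $1$ near $0$ and to $0$ on $[1/2,\infty)$. In $\overline\Omega$, set
\[
\Phi=e\cdot x_\Omega+\chi(\rho/\delta)(\Phi^0-e\cdot x_\Omega).
\]
Then $\Phi$ is smooth on $\R^2$, $\Phi-e\cdot x$ is periodic, and
\[
u\cdot\nabla\Phi\leq\frac{(1+C\varepsilon)V}{\log A},\qquad |\nabla\Phi|^2+|\Delta\Phi|\leq C_\varepsilon A^{1-2\varepsilon}.
\]
Let $\Psi$ solve \eqref{eig} with $p=\lambda e$. At a maximum point of the periodic function $\Psi\ee^{\lambda\Phi}$,
\[
k_A(\lambda e)\leq\ee^{\lambda\Phi}L\ee^{-\lambda\Phi}\leq\lambda(1+C\varepsilon)V\frac A{\log A}+C_\varepsilon(\lambda+\lambda^2)A^{1-2\varepsilon}.
\]
We take $\lambda=(\log A)^2$ in \eqref{cstar}. For $r\leq A$ this gives $c_*\leq(1+C\varepsilon+o(1))VA/\log A$. Since $\varepsilon$ is arbitrary, the upper bound follows.

\subsection{Lower estimate}

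Let $\mathcal C$ be a simple cycle that realizes $V$, and let $d=d_{\mathcal C}\neq0$. Its lift is a simple infinite path in $\Gamma$, invariant under translation by $d$. Fix $\varepsilon\in(0,1/2)$ and $\mu>0$, and put
\[
\Lambda=\mu\frac A{\log A},\qquad m=\frac{\Lambda}{(1-\varepsilon)A}.
\]
We construct a subsolution of $Lv=\Lambda v$ in a thin tube along this path.

\paragraph{Step 1: the tube.} At each of its saddles the path turns around one quadrant of the chart. Let $y$ be a smooth $d$-periodic function near the path, independent of $A$, which equals $2$ or $-2$ in each chart according to the sign of $\psi$ in that quadrant. Put $q=\sqrt A\,\psi-y$. Let $\mathcal T$ be the component of $\{|q|<1\}$ that follows the path through these quadrants. In the charts we have $\ell<\rho<3\ell$ on $\mathcal T$. Writing $X=A|\nabla\psi|^2$, we deduce that on $\mathcal T$
\begin{equation}\label{q}
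X\geq c\sqrt A,\qquad cX\leq|\nabla q|^2\leq CX,\qquad |Lq|\leq CX .
\end{equation}

\paragraph{Step 2: two clocks.} Let $s$ be a smooth function near the path, independent of $A$. In the chart of the $n$th saddle we take $s=3n\xi_0^2+\eta^2-\xi^2$, and between the charts we interpolate with a positive derivative along $u$. We do this so that $s(x+d)=s(x)+s_0$ for a constant $s_0>0$. Then, on $\mathcal T$,
\begin{equation}\label{s}
u\cdot\nabla s\geq c|\nabla\psi|^2,\qquad |\nabla s|+|\Delta s|\leq C .
\end{equation}

In the chart of $z$, consider the function $\sigma_z^{-1}\log(\sqrt A|\eta|)$ on $\mathcal T$. It is bounded where $|\xi|\geq\xi_0/2$, and it equals $\log A/(2\sigma_z)+O(1)$ where $|\eta|\geq\xi_0/2$. Using fixed cutoffs in these two regions, we make it equal to $0$ near the entrance of the chart and to $\log A/(2\sigma_z)$ near the exit. Adding constants and extending by constants along the edges, we obtain a smooth function $\tau$ on $\mathcal T$ with $\tau(x+d)=\tau(x)+t_{\mathcal C}\log A$. In the charts, $1/|\eta|=|\xi|/\rho\leq C\sqrt X$. In addition, $u\cdot\nabla\tau=\sigma/\sigma_z$ near the saddles, and $u\cdot\nabla\tau$ is bounded everywhere. Hence
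\begin{equation}\label{tau}
|\nabla\tau|^2+|\Delta\tau|\leq CX,\qquad u\cdot\nabla\tau\geq1-\varepsilon-C_\varepsilon|\nabla\psi|^2 .
\end{equation}

\paragraph{Step 3: the subsolution.} Let $\omega(q)=(1-q^2)^2$, $\Theta=\alpha s+m\tau$ and $v=\omega(q)\ee^{-\Theta}$, with $\alpha>0$ to be fixed. Then
\[
\ee^\Theta Lv=\omega''|\nabla q|^2+\omega'\,(Lq-2\nabla q\cdot\nabla\Theta)+\omega\,\big(A\,u\cdot\nabla\Theta-\Delta\Theta+|\nabla\Theta|^2\big).
\]
Since $m\to0$, estimates \eqref{q}--\eqref{tau} give, for $A$ large depending on $\alpha$, $\mu$ and $\varepsilon$,
\[
\ee^\Theta(Lv-\Lambda v)\geq\omega''|\nabla q|^2-CX|\omega'|+(c\alpha-1)X\omega .
\]
Near $|q|=1$ we have $\omega''\geq4$ and $\omega'$ is small, so the first two terms have a nonnegative sum. Elsewhere $\omega$ is bounded below. We can thus fix $\alpha$, independently of $\mu$ and $\varepsilon$, so that $Lv\geq\Lambda v$ in $\mathcal T$.

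Define $\lambda_1$ by $\lambda_1\,e\cdot d=\alpha s_0+m\,t_{\mathcal C}\log A$. Since $e\cdot d=Vt_{\mathcal C}$,
\[
\lambda_1\leq\frac{\mu}{(1-\varepsilon)V}+C .
\]
Let $\Psi$ solve \eqref{eig} with $p=\lambda_1e$. The ratio $v/\Psi$ is $d$-periodic in $\mathcal T$ and vanishes on $\partial\mathcal T$. It therefore has a positive interior maximum, at which $Lv\leq k_A(\lambda_1e)v$. Hence $k_A(\lambda_1e)\geq\Lambda$.

\paragraph{Step 4: conclusion.} Eventually $r\geq\Lambda$. For $\lambda\leq\lambda_1$, the quotient in \eqref{cstar} is at least $r/\lambda_1\geq\Lambda/\lambda_1$. For $\lambda\geq\lambda_1$, convexity shows that it is at least $k_A(\lambda_1e)/\lambda_1\geq\Lambda/\lambda_1$. Thus, for large $A$,
\[
c_*\frac{\log A}{A}\geq\Big(\frac1{(1-\varepsilon)V}+\frac C\mu\Big)^{-1}.
\]
All constants are uniform in $e$, since there are finitely many simple cycles. Letting $\mu\to\infty$ and $\varepsilon\to0$ completes the proof of Theorem~\ref{thm3}. \qed

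\section{Discussion}

\paragraph{Summary of main results.} We have determined the leading term of $c_*$ for all reaction rates $r\leq A$ outside the crossover $r\asymp A/\log A$. Below the crossover, the speed is the product of two factors. One is $\sqrt{D_A(e)}$, which comes from the boundary layer and carries the dependence on the direction. The other is $\kappa(r)$, which comes from the cells and carries the dependence on the reaction. The value $2\sqrt{rD_A(e)}$ suggested by homogenization is the limit of this law as $r\to0$. Above the crossover, only the graph of separatrices and the rates $\sigma_z$ matter.

\paragraph{Natural extensions.} In the crossover, our results give the order $A/\log A$, because $c_*$ is increasing in $r$, but they do not give the constant. Exponential solutions then vary by a fixed factor from one cell to the next, and \eqref{flat} fails. The formal analysis of \cite{TV} expresses the constant through an eigenvalue problem in the boundary layer. Reactions that are not of KPP type are also outside our scope, since \eqref{cstar} is no longer available.

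\paragraph{Beyond the planar case.} Identities \eqref{key}--\eqref{zeta} hold in any dimension. The planar structure enters through Lemma~\ref{osc} and Proposition~\ref{response}. We do not know which three-dimensional cellular flows satisfy analogous estimates.

\appendix
\section{Travel times}

\begin{proof}[Proof of Lemma~\ref{travel}]
Fix a smooth transversal to the streamlines $\gamma_\Omega(h)$, away from the saddles. For a smooth function $F$ and $x\in\gamma_\Omega(h)$, let $I_F(x)$ be the integral of $F\,\dd t$ from the transversal to $x$. The contributions of the arcs outside the charts are smooth up to $h=0$.

In a chart, say in the quadrant $\xi,\eta>0$, the streamline enters at $\eta=h/\xi_0$. By \eqref{chart}, its contribution up to the point with coordinate $\eta$ is
\[
J(h,\eta)=\int_{h/\xi_0}^{\eta}\frac F\sigma\Big(\frac hy,y\Big)\frac{\dd y}{y}.
\]
The function $F/\sigma$ differs from its value at $z$ by $O(y+h/y)$. Hence
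\[
J(h,\xi_0)=\frac{F(z)}{\sigma_z}\log\frac1h+O(1).
\]
With $F=1$ this gives the expansion of $T_\Omega$. The limit of $a_\Omega(h)=\oint|\nabla\psi|\,\dd l$ follows from the convergence of $\gamma_\Omega(h)$ to $\partial\Omega$.

Differentiating $J$, we find $|\partial_hJ|\leq C/h$ and $|\partial_\eta J|\leq C/\eta=C\xi/h$. Therefore, for $F=1$ and $F=|\nabla\psi|^2$,
\[
|\nabla I_F|\leq C\frac{|\nabla\psi|}{\rho},\qquad\text{and}\qquad |T_\Omega'(h)|+|a_\Omega'(h)|\leq\frac Ch .
\]
Set $S=I_1-(T_\Omega/a_\Omega)(\rho)\,I_{|\nabla\psi|^2}$. This function returns to $0$ after one turn, so it is continuous across the transversal. It is the difference of two terms lying in $[0,T_\Omega(\rho)]$, and it solves the required equation. The bound on $\nabla S$ follows from the last display, since $a_\Omega(h)$ and $T_\Omega(h)$ are bounded below.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ACVV} M. Abel, M. Cencini, D. Vergni and A. Vulpiani. Front speed enhancement in cellular flows. \emph{Chaos}, 12 (2002), 481--488.

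\bibitem{ABP} B. Audoly, H. Berestycki and Y. Pomeau. R\'eaction diffusion en \'ecoulement stationnaire rapide. \emph{C. R. Acad. Sci. Paris S\'er. IIb}, 328 (2000), 255--262.

\bibitem{BH} H. Berestycki and F. Hamel. Front propagation in periodic excitable media. \emph{Comm. Pure Appl. Math.}, 55 (2002), 949--1032.

\bibitem{BHN} H. Berestycki, F. Hamel and N. Nadirashvili. The speed of propagation for KPP type problems. I: Periodic framework. \emph{J. Eur. Math. Soc.}, 7 (2005), 173--213.

\bibitem{BHN2} H. Berestycki, F. Hamel and N. Nadirashvili. Elliptic eigenvalue problems with large drift and applications to nonlinear propagation phenomena. \emph{Comm. Math. Phys.}, 253 (2005), 451--480.

\bibitem{FP} A. Fannjiang and G. Papanicolaou. Convection enhanced diffusion for periodic flows. \emph{SIAM J. Appl. Math.}, 54 (1994), 333--408.

\bibitem{FRZ} G. Faye, J.-M. Roquejoffre and M. Zhao. Spreading properties of a city-road reaction-diffusion model on one-dimensional lattice. arXiv:2511.16157 (2025).

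\bibitem{FW} M. I. Freidlin and A. D. Wentzell. \emph{Random Perturbations of Dynamical Systems}. Springer, 3rd edition (2012).

\bibitem{GF} J. G\"artner and M. I. Freidlin. On the propagation of concentration waves in periodic and random media. \emph{Soviet Math. Dokl.}, 20 (1979), 1282--1286.

\bibitem{HIKNP} M. Hairer, G. Iyer, L. Koralov, A. Novikov and Z. Pajor-Gyulai. A fractional kinetic process describing the intermediate time behaviour of cellular flows. \emph{Ann. Probab.}, 46 (2018), 897--955.

\bibitem{HKP} M. Hairer, L. Koralov and Z. Pajor-Gyulai. From averaging to homogenization in cellular flows: an exact description of the transition. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.}, 52 (2016), 1592--1613.

\bibitem{HV} P. H. Haynes and J. Vanneste. Dispersion in the large-deviation regime. Part 2. Cellular flow at large P\'eclet number. \emph{J. Fluid Mech.}, 745 (2014), 351--377.

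\bibitem{KR} A. Kiselev and L. Ryzhik. Enhancement of the traveling front speeds in reaction-diffusion equations with advection. \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire}, 18 (2001), 309--358.

\bibitem{K} L. Koralov. Random perturbations of 2-dimensional Hamiltonian flows. \emph{Probab. Theory Related Fields}, 129 (2004), 37--62.

\bibitem{NPR} A. Novikov, G. Papanicolaou and L. Ryzhik. Boundary layers for cellular flows at high P\'eclet numbers. \emph{Comm. Pure Appl. Math.}, 58 (2005), 867--922.

\bibitem{NR} A. Novikov and L. Ryzhik. Boundary layers and KPP fronts in a cellular flow. \emph{Arch. Ration. Mech. Anal.}, 184 (2007), 23--48.

\bibitem{RZ} L. Ryzhik and A. Zlato\v s. KPP pulsating front speed-up by flows. \emph{Commun. Math. Sci.}, 5 (2007), 575--593.

\bibitem{S} A. M. Soward. Fast dynamo action in a steady flow. \emph{J. Fluid Mech.}, 180 (1987), 267--295.

\bibitem{TV} A. Tzella and J. Vanneste. FKPP fronts in cellular flows: the large-P\'eclet regime. \emph{SIAM J. Appl. Math.}, 75 (2015), 1789--1816.

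\bibitem{W} H. F. Weinberger. On spreading speeds and traveling waves for growth and migration models in a periodic habitat. \emph{J. Math. Biol.}, 45 (2002), 511--548.

\bibitem{XY} J. Xin and Y. Yu. Sharp asymptotic growth laws of turbulent flame speeds in cellular flows by inviscid Hamilton-Jacobi models. \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire}, 30 (2013), 1049--1068.

\bibitem{Z10} A. Zlato\v s. Sharp asymptotics for KPP pulsating front speed-up and diffusion enhancement by flows. \emph{Arch. Ration. Mech. Anal.}, 195 (2010), 441--453.

\bibitem{Z11} A. Zlato\v s. Reaction-diffusion front speed enhancement by flows. \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire}, 28 (2011), 711--726.

\end{thebibliography}
\end{document}
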